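\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\scrD}{\mathscr D}
\newcommand{\vmu}{{\vec\mu}}
\newcommand{\vnu}{{\vec\nu}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
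\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\numberwithin{equation}{section}

\begin{document}

\title[Canonical models for Dirichlet type operators]{Canonical models and a Beurling--Lax theorem for Dirichlet type operators of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kujur and Reza represented each cyclic Dirichlet type operator of finite order as the shift on a completion of the polynomials. We remove the cyclicity hypothesis. For norm-increasing operators with finite-dimensional cokernel we make the model canonical: it acts on analytic functions, its parameters obey a single positivity condition, and they are complete unitary invariants. We also prove a Beurling--Lax theorem for the model spaces. The main step is a Wold-type decomposition for norm-increasing concave operators of every order for which the eigenvalues of $T^*T-I$ have partial sums $O(\log n)$. This condition holds whenever the cokernel is finite-dimensional, a case recently settled by Suciu for $3$-concave operators. It is sharp in the Schatten scale: the decomposition fails for an analytic norm-increasing $3$-isometry with $T^*T-I\in\bigcap_{p>1}\mathcal S_p$.
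\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\D$ for the open unit disc, $\T$ for its boundary and $\sigma$ for normalized arc length on $\T$. Hilbert spaces are complex, and their subspaces are closed. For $T\in\calB(\calH)$ and $n\in\Z_{\ge0}$, put
\[
\beta_n(T)=\sum_{j=0}^n(-1)^{n-j}\binom nj T^{*j}T^j .
\]
The operator $T$ is \emph{norm-increasing} if $\beta_1(T)\ge0$, is \emph{$n$-concave} if $\beta_n(T)\le0$, and is an \emph{$n$-isometry} if $\beta_n(T)=0$. Following Kujur and Reza \cite{KR}, we call $T$ a \emph{Dirichlet type operator of order $m\ge1$} if
\[
(-1)^{n-m}\beta_n(T)\ge0,\qquad n\ge m .
\]
Such an operator is $(m+1)$-concave. The class contains all $(m+1)$-isometries. For $m-1<\alpha\le m$ it also contains the shift on the space $\scrD_\alpha$ with norm $\norm f^2=\sum_n(n+1)^\alpha|\hat f(n)|^2$.

Let $[X]$ be the smallest $T$-invariant subspace containing $X$, and let $\calH_\infty=\bigcap_nT^n\calH$. The operator $T$ is \emph{analytic} if $\calH_\infty=\{0\}$. It \emph{admits a Wold-type decomposition} if $\calH_\infty$ reduces $T$ to a unitary operator and $\calH=\calH_\infty\oplus[\ker T^*]$.

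At order one, Richter \cite{Richter88,Richter91} and Aleman \cite{Aleman} showed that an analytic operator of this class with $\dim\ker T^*=1$ is automatically cyclic. It is the shift on a weighted Dirichlet space, whose measure is a complete unitary invariant. A Beurling-type description of the invariant subspaces comes with this model. An operator-valued model for $2$-isometries is due to Olofsson \cite{Olofsson}.

At higher orders, Rydhe \cite{Rydhe} modelled cyclic $m$-isometries. Kujur and Reza \cite[Theorem 1.2]{KR} then proved that a Dirichlet type operator of order $m$ with cyclic vector $e$ is the shift on the completion $\scrD_\vmu$ of the polynomials in the semi-norm
\begin{equation}\label{eq:norm}
\norm p_\vmu^2=\sum_{j=0}^mD_{\mu_j,j}(p).
\end{equation}
Here $D_{\mu_j,j}$ is a weighted Dirichlet integral of order $j$, $\mu_0,\dots,\mu_{m-1}$ are distributions on $\T$, and $\mu_m$ is a positive measure on $\overline\D$. The tuple $\vmu$ has to be \emph{allowable}, which means that \eqref{eq:norm} is non-negative and that the shift is bounded. In this model cyclicity is an assumption, the tuple depends on $e$, and $\scrD_\vmu$ need not be a space of functions. A canonical model is obtained in \cite[Section 5]{KR} and \cite{GGR} under extra operator inequalities which force every $\mu_j$ to be a positive measure. The characterization of allowable tuples and the existence of a Beurling-type theorem are raised as problems in \cite[Sections 5 and 6]{KR}.

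The integrals $D_{\mu,j}$ also make sense for polynomials with values in a Hilbert space $\calE$ and for $\calB(\calE)$-valued $\mu$; see Section \ref{sec:model}. We then speak of a tuple \emph{over $\calE$}. With such tuples, the argument of \cite{KR} represents every Dirichlet type operator of finite order, cyclic or not (Proposition \ref{prop:general}). The substantial question is when the model can be made canonical.

\begin{definition*}
A tuple $\vmu=(\mu_0,\dots,\mu_m)$ over $\calE$ is \emph{canonical} if $\mu_0=\sigma I_\calE$ and
\begin{equation}\label{eq:positive}
\sum_{j=1}^mD_{\mu_j,j-1}(p)\ge0\qquad\text{for every $\calE$-valued polynomial }p.
\end{equation}
\end{definition*}

Our hypothesis on a norm-increasing operator $T$ is that $T^*T-I$ lies in the Dixmier--Macaev ideal. That is, it is compact and its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ satisfy
\begin{equation}\label{eq:M}
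\lambda_1+\dots+\lambda_n=O(\log n).
\end{equation}

\begin{theorem}\label{thm:model}
Let $m\in\Z_{\ge1}$.
\begin{enumerate}[label=\rm(\roman*)]
\item Every canonical $(m+1)$-tuple $\vmu$ over $\calE$ is allowable, and $\scrD_\vmu$ is contractively contained in the Hardy space $H^2(\calE)$. The shift $M_z$ on $\scrD_\vmu$ is an analytic norm-increasing Dirichlet type operator of order $m$, and $\ker M_z^*=\calE$.
\item Let $T$ be a norm-increasing Dirichlet type operator of order $m$. Assume that $\dim\ker T^*<\infty$ or, more generally, that \eqref{eq:M} holds. Then $T$ is unitarily equivalent to $U\oplus M_z$, where $U$ is unitary and $M_z$ acts on $\scrD_\vmu$ for a canonical tuple $\vmu$ over $\ker T^*$. Either summand may be absent.
\item Two such direct sums, with data $(U,\vmu)$ and $(U',\vmu')$, are unitarily equivalent if and only if $U$ and $U'$ are unitarily equivalent and there is a unitary $V$ between the coefficient spaces with $\mu_j'=V\mu_jV^*$ for all $j$.
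\end{enumerate}
\end{theorem}

Thus, up to unitary equivalence, the analytic norm-increasing Dirichlet type operators of order $m$ with $\dim\ker T^*=1$ correspond bijectively to the scalar tuples satisfying \eqref{eq:positive}. All of them are cyclic. For $m=1$ this is the theorem of Richter and Aleman.

Part (ii) depends on a question of Shimorin \cite[p.~185]{Shimorin}: does every norm-increasing $n$-concave operator admit a Wold-type decomposition? The answer is yes for $n=2$ \cite{Richter88,Shimorin}. Kujur \cite{Kujur} gave counterexamples for $n\ge4$. Suciu \cite{Suciu} gave one for $n=3$, and proved that the answer is yes for $3$-concave operators with $\dim\ker T^*<\infty$ and for their restrictions to invariant subspaces. Our second result covers every order and does not require a finite-dimensional cokernel.

\begin{theorem}\label{thm:wold}
Let $m\in\Z_{\ge1}$, and let $T$ be norm-increasing and $(m+1)$-concave.
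\begin{enumerate}[label=\rm(\roman*)]
\item If $\dim\ker T^*<\infty$, then $\lambda_n=O(1/n)$. In particular, \eqref{eq:M} holds.
\item If \eqref{eq:M} holds, then the restriction of $T$ to each invariant subspace admits a Wold-type decomposition.
\item If $T$ is analytic and $\dim\ker T^*=d<\infty$, then every invariant subspace $\calM$ satisfies
\[
\calM=[\calM\ominus T\calM]\qquad\text{and}\qquad\dim(\calM\ominus T\calM)\le d .
\]
\end{enumerate}
\end{theorem}

The determinant argument which finishes the proof of (ii) is Suciu's \cite[Theorem 2.2]{Suciu}. The new input is the spectral estimate of Proposition \ref{prop:det}, which makes that argument available at all orders and with no assumption on the cokernel. The bound on the dimension in (iii) has a separate proof. Gamal' \cite{Gamal} obtained such a bound for norm-increasing operators quasisimilar to a shift of finite multiplicity.

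Combining the two theorems answers the Beurling problem of \cite{KR} for all canonical tuples of finite size.

\begin{corollary}\label{cor:beurling}
Let $\vmu$ be a canonical $(m+1)$-tuple over $\C^d$, and let $\calM\ne\{0\}$ be an $M_z$-invariant subspace of $\scrD_\vmu$. Put $r=\max_{w\in\D}\dim\{f(w):f\in\calM\}$. Then $\dim(\calM\ominus z\calM)=r$. Let $\Phi$ be a $d\times r$ matrix function whose columns form an orthonormal basis of $\calM\ominus z\calM$. Then there is a unique canonical $(m+1)$-tuple $\vnu$ over $\C^r$ such that
\[
\calM=\Phi\,\scrD_\vnu\qquad\text{and}\qquad\norm{\Phi f}_\vmu=\norm f_\vnu,\quad f\in\scrD_\vnu .
\]
\end{corollary}

The corollary applies with $d=1$ to the poly-superharmonically weighted spaces $\scrD_{\mu,k}$ and $\mathscr H_\vmu$ of \cite{KR}, and to $\scrD_\alpha$ for every $\alpha>0$. In these spaces each non-zero invariant subspace is generated by a single wandering vector.

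Our last result shows that the hypotheses are needed for every $m\ge2$. Note that a $3$-isometry is a Dirichlet type operator of each order $m\ge2$.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item There is an analytic norm-increasing $3$-isometry with $\lambda_n=O(n^{-1}\log^4n)$ and $[\ker T^*]\ne\calH$.
\item There is an analytic $3$-isometry with $\dim\ker T^*=1$ such that $[X]\ne\calH$ for every finite set $X$.
\end{enumerate}
\end{theorem}

Hence, for $m\ge2$, the Schatten condition $T^*T-I\in\mathcal S_p$ can replace \eqref{eq:M} in Theorems \ref{thm:model} and \ref{thm:wold} if and only if $p\le1$. Without the norm-increasing hypothesis, a one-dimensional cokernel does not even make an analytic operator finitely cyclic.

Section \ref{sec:prelim} contains the estimates for powers of concave operators. Theorem \ref{thm:wold} is proved in Section \ref{sec:wold}. Section \ref{sec:model} constructs the model spaces and proves Theorem \ref{thm:model} and Corollary \ref{cor:beurling}. The two examples of Theorem \ref{thm:sharp} occupy Section \ref{sec:examples}.

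\section{Preliminaries on norm-increasing concave operators}\label{sec:prelim}

We write $\Delta g(n)=g(n+1)-g(n)$. The estimates of this section all come from the following consequence of Lagrange interpolation.

\begin{lemma}\label{lem:interp}
Let $g:\Z_{\ge0}\to[0,\infty)$ satisfy $\Delta^mg\le0$, and let $h>0$ and $R\ge1$. Let $x,x_1,\dots,x_m\in\Z_{\ge0}$ satisfy
\[
|x_i-x_j|\ge h\quad(i\ne j),\qquad |x-x_i|\le Rh,\qquad \prod_{i=1}^m(x-x_i)\ge0 .
\]
Then $g(x)\le R^{m-1}\sum_{i=1}^mg(x_i)$.
\end{lemma}

\begin{proof}
Every divided difference of $g$ of order $m$, taken at distinct nodes, is non-positive. For consecutive nodes this is the hypothesis. Otherwise let $a<c$ be the extreme nodes, $X$ the remaining ones, and $b\in(a,c)$ an integer which is not a node. The identity
\[
(c-a)\,g[X,a,c]=(b-a)\,g[X,a,b]+(c-b)\,g[X,b,c]
\]
proves the claim by induction on $c-a$.

We may assume that $x$ is none of the $x_i$. Let $P$ be the polynomial of degree less than $m$ interpolating $g$ at $x_1,\dots,x_m$. Then $g(x)-P(x)=g[x_1,\dots,x_m,x]\prod_i(x-x_i)\le0$. Each Lagrange basis polynomial has modulus at most $R^{m-1}$ at $x$, and the result follows.
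\end{proof}

For the rest of this section, $T$ is norm-increasing and $(m+1)$-concave, and $\beta=T^*T-I$. Given $x\in\calH$, we put
\[
\psi(n)=\norm{T^nx}^2,\qquad g(n)=\Delta\psi(n)=\ip{\beta T^nx,T^nx}.
\]
Then $g\ge0$ and $\Delta^mg(n)=\ip{\beta_{m+1}(T)T^nx,T^nx}\le0$.

\begin{lemma}\label{lem:growth}
Let $K=\max\{(2m)^m,m\norm\beta\}$. For all $x\in\calH$ and $0\le j\le n$,
\begin{align}
\ip{\beta T^nx,T^nx}&\le\frac K{n+1}\norm{T^nx}^2,\label{eq:markov}\\
\norm{T^nx}^2&\le\Big(\frac{n+1}{j+1}\Big)^K\norm{T^jx}^2.\label{eq:doubling}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:markov} is clear for $n<m$. Let $n\ge m$ and $h=\lfloor n/m\rfloor$, so that $mh\le n$ and $n+1\le2mh$. For $0\le a<h$, apply Lemma \ref{lem:interp} at the point $n$, with nodes $a,a+h,\dots,a+(m-1)h$ and $R=2m$. Summing over $a$ gives
\[
h\,g(n)\le(2m)^{m-1}\sum_{j<mh}g(j)\le(2m)^{m-1}\psi(n),
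\]
which proves \eqref{eq:markov}. By Bernoulli's inequality, $\psi(n+1)\le\big(\frac{n+2}{n+1}\big)^K\psi(n)$. Iterating this yields \eqref{eq:doubling}.
\end{proof}

The first assertion of the next corollary is due to Shimorin \cite[Proposition 3.4]{Shimorin}.

\begin{corollary}\label{cor:basic}
The subspace $\calH_\infty$ reduces $T$ to a unitary operator. If $\dim\ker T^*=d<\infty$, then $\beta$ is compact and $\lambda_{nd+1}\le K/(n+1)$ for all $n\ge0$.
\end{corollary}

\begin{proof}
By \eqref{eq:markov}, $\beta$ vanishes on $\calH_\infty$. As $T$ is injective, $T\calH_\infty=\calH_\infty$. Hence $T^*\calH_\infty=T^*T\calH_\infty=\calH_\infty$, and the first assertion follows. The subspace $T^n\calH$ has codimension $nd$, so the second follows from \eqref{eq:markov} and the min-max principle.
\end{proof}

We now pass from the eigenvalues of $\beta$ to those of $T^{*s}T^s$. When $\beta$ is compact, let $\kappa(t)$ be the number of its eigenvalues greater than $1/t$.

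\begin{lemma}\label{lem:codim}
Suppose that $\beta$ is compact, and let $c=2(m+1)m^{m-1+K}$. For each $s\in\Z_{\ge1}$ there is a subspace of codimension at most $(m+1)\kappa(cs)$ on which $\norm{T^sx}^2\le2\norm x^2$.
\end{lemma}

\begin{proof}
Let $0\le j\le s$. Apply Lemma \ref{lem:interp} at the point $j$, with $h=s$ and $R=m$. Use the nodes $s,2s,\dots,ms$ if $m$ is even, and the nodes $0,s,\dots,(m-1)s$ if $m$ is odd. The sign condition holds in both cases, so
\[
g(j)\le m^{m-1}\sum_{i=0}^mg(is),\qquad0\le j\le s .
\]
Consider those $x$ for which each of the vectors $T^{is}x$, $0\le i\le m$, is orthogonal to the spectral subspace of $\beta$ for $(1/(cs),\infty)$. They form a subspace of codimension at most $(m+1)\kappa(cs)$. For such $x$, \eqref{eq:doubling} gives $g(is)\le\psi(ms)/(cs)\le m^K\psi(s)/(cs)$. Therefore
\[
\psi(s)-\psi(0)=\sum_{j<s}g(j)\le\frac{(m+1)m^{m-1+K}}{c}\,\psi(s)=\frac12\psi(s).\qedhere
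\]
\end{proof}

\begin{proposition}\label{prop:det}
Suppose that \eqref{eq:M} holds. Then there is $a>0$ with the following property. For infinitely many $s\in\Z_{\ge1}$ there is a positive operator $F_s$ of finite rank such that
\begin{equation}\label{eq:det}
T^{*s}T^s\le2(I+F_s)\qquad\text{and}\qquad\det(I+F_s)\le e^{as}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F_s$ be the positive part of $\frac12T^{*s}T^s-I$. It has finite rank by Lemma \ref{lem:codim}, and it satisfies the first inequality. For $\theta\ge2$, let $\rho(\theta)$ be the dimension of the spectral subspace of $T^{*s}T^s$ for $(\theta,\infty)$. Put
\[
\theta_j=2\Big(\frac{s+1}{j+1}\Big)^K,\qquad0\le j\le s .
\]
By \eqref{eq:doubling}, $T^{*s}T^s\le\frac12\theta_j\,T^{*j}T^j$. Thus $\rho(\theta_0)=0$, and Lemma \ref{lem:codim} gives $\rho(\theta_j)\le(m+1)\kappa(cj)$ for $1\le j\le s$. Set $\Lambda(t)=\int_0^t\kappa(r)\,dr/r$. Then
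\[
\log\det(I+F_s)=\int_2^\infty\rho(\theta)\,\frac{d\theta}\theta
\le K(m+1)\sum_{j=1}^s\kappa(cj)\log\frac{j+1}j
\le K(m+1)\,\Lambda\big(c(s+1)\big).
\]
Since $\Lambda$ is non-decreasing, it remains to show that $\liminf_{t\to\infty}\Lambda(t)/t<\infty$.

We have $\kappa(R)/R\le\sum_{k\le\kappa(R)}\lambda_k$, so \eqref{eq:M} gives $\kappa(R)=O(R^2)$. By Fubini's theorem and \eqref{eq:M} again,
\[
\int_0^R\frac{\Lambda(t)}{t}\,\frac{dt}t\le\int_0^R\frac{\kappa(r)}{r^2}\,dr\le\sum_{k\le\kappa(R)}\lambda_k=O(\log R).
\]
This would be impossible if $\Lambda(t)/t\to\infty$.
\end{proof}

\section{Wold-type decomposition and the index of invariant subspaces}\label{sec:wold}

We keep the assumptions of Section \ref{sec:prelim}. Let $\calE=\ker T^*$ and $L_T=(T^*T)^{-1}T^*$. Then
\[
L_TT=I,\qquad TL_T=I-P_\calE,\qquad L_T\calE=\{0\},\qquad\norm{L_T}\le1 .
\]
Part (i) of Theorem \ref{thm:wold} is contained in Corollary \ref{cor:basic}. The next proof follows that of \cite[Theorem 2.2]{Suciu}, with Proposition \ref{prop:det} in place of the Gram determinant estimate used there.

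\begin{proof}[Proof of Theorem \ref{thm:wold}{\rm(ii)}]
If $\calM$ is invariant, then $\beta_n(T|_\calM)$ is the compression of $\beta_n(T)$ to $\calM$. So all the hypotheses, including \eqref{eq:M}, pass to restrictions, and it suffices to treat $T$ itself. By Corollary \ref{cor:basic} we may assume that $T$ is analytic. Put $\calN=[\calE]$ and $\calQ=\calH\ominus\calN$, and suppose that $\calQ\ne\{0\}$.

Both $T$ and $L_T$ leave $\calN$ invariant. Their compressions $A$ and $C$ to $\calQ$ therefore satisfy $AC=CA=I$, and
\begin{equation}\label{eq:lift}
P_\calQ T^nC^nx=x,\qquad x\in\calQ,\ n\ge0 .
\end{equation}
The contraction $C$ is not unitary. Indeed, if it were, then $\norm{Cx}=\norm x\ge\norm{L_Tx}$ would give $L_Tx=Cx$ for $x\in\calQ$. Then $x=TL_Tx=TCx$, and so $\calQ\subseteq\calH_\infty=\{0\}$. As $C$ is invertible, it follows that $I-CC^*\ne0$. Choose a unit vector $y_0\in\calQ$ such that $y=(I-CC^*)^{1/2}y_0\ne0$. Writing $y\otimes y=\ip{\cdot,y}y$, we have
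\begin{equation}\label{eq:y}
CC^*\le I-y\otimes y .
\end{equation}
Fix an integer $q\ge2$ with $e^a(1-\norm y^2/2)^{q-1}<1$. Let $\varepsilon_s$ be the norm of the projection of $y$ onto $T^s\calH$. Since $T$ is analytic, $\varepsilon_s\to0$. We may thus fix $s$ for which \eqref{eq:det} holds and $2q^K\varepsilon_s^2\le\norm y^2/2$.

On $\calQ$, define
\[
G_n=C^{*n}\,(P_\calQ F_s|_\calQ)\,C^n,\qquad\gamma_n=\det(I+G_n).
\]
Then $\gamma_n\ge1$ and $\gamma_0\le e^{as}$. By \eqref{eq:y} and the formula for the determinant of a rank one perturbation,
\begin{equation}\label{eq:step}
\begin{split}
\gamma_{n+1}&=\det\big(I+G_n^{1/2}CC^*G_n^{1/2}\big)\le\det\big(I+G_n-G_n^{1/2}y\otimes G_n^{1/2}y\big)\\
&=\gamma_n\big(1-\norm y^2+\ip{(I+G_n)^{-1}y,y}\big).
\end{split}
\end{equation}
In particular, $\gamma_n$ is non-increasing.

Let $s\le n\le qs$ and $x\in\calQ$. Since $T^nC^nx\in T^s\calH$, relations \eqref{eq:lift}, \eqref{eq:doubling} and \eqref{eq:det} give
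\[
|\ip{x,y}|^2=|\ip{T^nC^nx,y}|^2\le\varepsilon_s^2q^K\norm{T^sC^nx}^2\le2q^K\varepsilon_s^2\ip{(I+G_n)x,x}.
\]
Taking $x=(I+G_n)^{-1}y$, we obtain $\ip{(I+G_n)^{-1}y,y}\le\norm y^2/2$. Now \eqref{eq:step} shows that
\[
1\le\gamma_{qs}\le e^{as}\big(1-\norm y^2/2\big)^{(q-1)s}<1 .
\]
This contradiction proves that $\calQ=\{0\}$.
\end{proof}

To compute the index of an invariant subspace we use Shimorin's analytic model \cite{Shimorin}. For $x\in\calH$, set
\[
x(z)=\sum_{k\ge0}(P_\calE L_T^kx)\,z^k .
\]
Since $\norm x^2\ge\norm{P_\calE x}^2+\norm{L_Tx}^2$, this defines a contraction from $\calH$ into $H^2(\calE)$. It turns $T$ into multiplication by $z$. If $x(z)=O(z^N)$ at the origin, then $x=T^NL_T^Nx$.

\begin{proposition}\label{prop:index}
Suppose that $T$ is analytic and $\dim\calE<\infty$. Then every invariant subspace $\calM$ satisfies
\[
\dim(\calM\ominus T\calM)=\max_{w\in\D}\dim\{x(w):x\in\calM\}.
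\]
\end{proposition}

\begin{proof}
Let $r$ denote the right side. If $r=0$, then $\calM\subseteq\calH_\infty=\{0\}$, so we assume $r\ge1$. By parts (i) and (ii) of Theorem \ref{thm:wold}, $\calM=[\calM\ominus T\calM]$. Hence $r\le\dim(\calM\ominus T\calM)$. For the same reason $\calH=[\calE]$. The contractions $L_T^k$ eventually annihilate each vector $T^je$ with $e\in\calE$, so $L_T^k\to0$ strongly.

Suppose that $\calM\ominus T\calM$ contains orthonormal vectors $\varphi_0,\dots,\varphi_r$. Let $n$ be a positive multiple of $2r$, and put $N=n+n/(2r)$. For $\xi=(\xi_{ij})\in\C^{(r+1)n}$, define
\[
h_\xi=\sum_{i=0}^r\sum_{j=0}^{n-1}\xi_{ij}T^j\varphi_i .
\]
For $\varphi\in\calM\ominus T\calM$ and $u\in\calM$ we have $\norm{\varphi+Tu}^2\ge\norm\varphi^2+\norm u^2$. By induction, $\norm{h_\xi}\ge\norm\xi$.

The matrix with columns $\varphi_0(z),\dots,\varphi_r(z)$ has rank at most $r$ throughout $\D$. Its columns therefore generate a module of rank at most $r$ over the principal ideal domain $\C[[z]]$. This module is free, so its image modulo $z^N$ has dimension at most $rN$. Consequently, the space $V$ of those $\xi$ with $h_\xi(z)=O(z^N)$ satisfies
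\[
\dim V\ge(r+1)n-rN=n/2 .
\]
For $\xi\in V$ we have $h_\xi=T^Nu$ for some $u\in\calH$, and then $L_T^nh_\xi=T^{N-n}u$. By \eqref{eq:doubling},
\[
\norm\xi^2\le\norm{h_\xi}^2\le(2r+1)^K\norm{L_T^nh_\xi}^2,\qquad\xi\in V .
\]
The square of the Hilbert--Schmidt norm of the map $\xi\mapsto L_T^nh_\xi$ is thus at least $(2r+1)^{-K}n/2$. On the other hand, it equals
\[
\sum_{i=0}^r\sum_{k=1}^n\norm{L_T^k\varphi_i}^2=o(n).
\]
This is a contradiction for large $n$.
\end{proof}

Since the maximum in Proposition \ref{prop:index} is at most $\dim\calE$, the proof of Theorem \ref{thm:wold} is complete.

\section{Representation of Dirichlet type operators of finite order}\label{sec:model}

Let $\calE$ be a Hilbert space and $\calE[z]$ the space of $\calE$-valued polynomials. Let $Lp=(p-p(0))/z$. We identify a Hermitian form $Q$ on $\calE[z]$ with its quadratic form $Q(p)=Q(p,p)$, and define
\[
\delta Q(p)=Q(zp)-Q(p),\qquad SQ(p)=\sum_{k\ge1}Q(L^kp).
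\]
Then $\delta SQ=Q$, and $SQ(x,p)=0$ whenever $x$ is constant.

By a \emph{distribution} $\mu$ we mean a sequence $(\hat\mu(k))_{k\in\Z}$ in $\calB(\calE)$, of polynomial growth in norm, with $\hat\mu(-k)=\hat\mu(k)^*$. By a \emph{measure} we mean a positive $\calB(\calE)$-valued Borel measure on $\overline\D$, countably additive in the weak operator topology. For $p=\sum_kx_kz^k$ we put, in these two cases respectively,
\[
D_{\mu,0}(p)=\sum_{k,l}\ip{\hat\mu(l-k)x_k,x_l},\qquad
D_{\mu,0}(p)=\sum_{k,l}\int_{\overline\D}z^k\bar z^l\,d\ip{\mu(z)x_k,x_l}.
\]
We then set $D_{\mu,j}=S^jD_{\mu,0}$. For $\calE=\C$, these are the weighted Dirichlet integrals of \cite{KR}, by the summation formulas in Sections 4 and 5 of that paper.

An \emph{$(m+1)$-tuple over $\calE$} consists of distributions $\mu_0,\dots,\mu_{m-1}$ and a measure $\mu_m$. It is \emph{allowable} if the form \eqref{eq:norm} is non-negative and $\norm{zp}_\vmu\le C\norm p_\vmu$ for some constant $C$. In that case $\scrD_\vmu$ is the completion of $\calE[z]$ modulo null vectors.

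For a distribution, $\delta D_{\mu,0}=0$. For a measure, Naimark's dilation theorem gives a normal contraction $N$ and a bounded operator $J$ with $D_{\mu,0}(p)=\norm{\sum_kN^kJx_k}^2$. Hence
\begin{equation}\label{eq:top}
(-\delta)^nD_{\mu,0}(p)=\Big\|(I-N^*N)^{n/2}\sum_kN^kJx_k\Big\|^2\ge0,\qquad n\ge0 .
\end{equation}

The next proposition reduces to \cite[Theorem 1.2]{KR} when $\dim\calE=1$, and we prove it by the method of \cite{KR,Rydhe}. The choice $\calE=\calH$ is always available, so it applies to every Dirichlet type operator of finite order.

\begin{proposition}\label{prop:general}
Let $m\in\Z_{\ge1}$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\vmu$ is an allowable $(m+1)$-tuple, then $M_z$ on $\scrD_\vmu$ is a Dirichlet type operator of order $m$. The form $\norm\cdot_\vmu^2$ determines $\vmu$.
\item Let $T$ be a Dirichlet type operator of order $m$, and let $\calE$ be a subspace with $[\calE]=\calH$. The formulas
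\begin{equation}\label{eq:tuple}
\begin{split}
\hat\mu_j(k)&=P_\calE T^{*k}\beta_j(T)|_\calE,\qquad 0\le j<m,\ k\ge0,\\
\int_{\overline\D}z^k\bar z^l\,d\mu_m&=P_\calE T^{*l}\beta_m(T)T^k|_\calE,\qquad k,l\ge0,
\end{split}
\end{equation}
define an allowable tuple over $\calE$. The map $\sum_kx_kz^k\mapsto\sum_kT^kx_k$ extends to a unitary from $\scrD_\vmu$ onto $\calH$ which intertwines $M_z$ and $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $Q=\norm\cdot_\vmu^2$. Then $\delta^jQ=\sum_{i\ge j}D_{\mu_i,i-j}$ for $0\le j\le m$. In particular $\delta^mQ=D_{\mu_m,0}$, so \eqref{eq:top} shows that $(-1)^n\beta_{m+n}(M_z)\ge0$ for all $n\ge0$. The form $\delta^mQ$ determines the moments of $\mu_m$, and hence $\mu_m$. For $j<m$, $k\ge0$ and $x,y\in\calE$, we have $\delta^jQ(x,z^ky)=\ip{\hat\mu_j(k)x,y}$. So $Q$ determines $\mu_j$ as well.

(ii) For $p=\sum_kx_kz^k$ write $p(T)=\sum_kT^kx_k$, and put $Q(p)=\norm{p(T)}^2$. Then $\delta^jQ(p)=\ip{\beta_j(T)p(T),p(T)}$. Since $\beta_{m+1}(T)\le0$, Newton's formula gives $T^{*n}T^n\le\sum_{j\le m}\binom nj\beta_j(T)$. The first line of \eqref{eq:tuple} therefore defines distributions.

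For $j<m$, the form $\delta^jQ-S\delta^{j+1}Q$ is annihilated by $\delta$, so it is invariant under multiplication by $z$. Its value at $(x,z^ky)$ is $\ip{\hat\mu_j(k)x,y}$. Hence it equals $D_{\mu_j,0}$, and by iteration
\[
Q=\sum_{j<m}D_{\mu_j,j}+S^m\delta^mQ .
\]
We have $(-\delta)^n\delta^mQ\ge0$ for all $n\ge0$. Thus multiplication by $z$ induces a contraction $R$ on the Hilbert space associated with $\delta^mQ$, and $(-1)^n\beta_n(R)\ge0$ for all $n$. Agler's theorem \cite[Theorem 3.1]{Agler} states that such an operator is subnormal. Let $E$ be the spectral measure of its minimal normal extension, and let $J$ send $x\in\calE$ to the class of the constant $x$. Then $\mu_m=J^*E(\cdot)J$ satisfies \eqref{eq:tuple}, and $\delta^mQ=D_{\mu_m,0}$.

We conclude that $Q=\norm\cdot_\vmu^2$. The remaining assertions follow because $T$ is bounded and $[\calE]=\calH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
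(i) Let $b\ge0$ denote the form in \eqref{eq:positive}. Then
\begin{equation}\label{eq:canonical}
\norm p_\vmu^2=\norm p_{H^2}^2+\sum_{k\ge1}b(L^kp),\qquad\norm{zp}_\vmu^2=\norm p_\vmu^2+b(p).
\end{equation}
To prove that $\vmu$ is allowable, we must bound $b(p)$ by a multiple of $\norm p_\vmu^2$.

Put $u=L^mp$. By \eqref{eq:top}, $\delta^mb=\delta D_{\mu_m,0}\le0$. So Lemma \ref{lem:interp} applies to $g(j)=b(z^ju)$, and gives
\[
b(z^mu)\le m^{m-1}\sum_{j<m}b(z^ju).
\]
For $0\le j\le m$ we have $z^ju=L^{m-j}p-v_j$, where $\deg v_j<m$ and $\norm{v_j}_{H^2}\le\norm p_{H^2}$. On polynomials of degree less than $m$, the form $b$ is given by a finite matrix of bounded operators. Hence $b(v_j)\lesssim\norm p_{H^2}^2$, with a constant independent of $p$. The triangle inequality for $b^{1/2}$ now yields
\[
b(p)\lesssim\norm p_{H^2}^2+b(z^mu)\lesssim\norm p_{H^2}^2+\sum_{k=1}^mb(L^kp)\le\norm p_\vmu^2 .
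\]
Thus $\vmu$ is allowable. By \eqref{eq:canonical} and Proposition \ref{prop:general}, $M_z$ is a norm-increasing Dirichlet type operator of order $m$.

By \eqref{eq:canonical}, the identity on $\calE[z]$ extends to a contraction $\iota:\scrD_\vmu\to H^2(\calE)$. Likewise $L$ extends to a contraction on $\scrD_\vmu$, and $L^n\to0$ strongly because polynomials are dense. By continuity, $\iota L=L\iota$ and
\begin{equation}\label{eq:split}
f=(\iota f)(0)+M_zLf,\qquad f\in\scrD_\vmu .
\end{equation}
Suppose that $\iota f=0$. Then $f=M_z^nL^nf$ for all $n$. By Corollary \ref{cor:basic}, $f$ lies in a reducing subspace on which $M_z$ is unitary. Therefore $\norm f_\vmu=\norm{L^nf}_\vmu\to0$. This shows that $\iota$ is injective, and hence that $M_z$ is analytic.

Finally, \eqref{eq:canonical} gives $\ip{f,x}_\vmu=\ip{f(0),x}$ for constants $x$. Together with \eqref{eq:split}, this shows that $\ker M_z^*=\calE$.

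(ii) By Theorem \ref{thm:wold}, $T=U\oplus T_1$, where $U$ is unitary and $T_1$ acts on $[\calE]$ with $\calE=\ker T^*$. Apply Proposition \ref{prop:general}(ii) to $T_1$ and $\calE$. Since $T^*\calE=\{0\}$, formula \eqref{eq:tuple} gives $\mu_0=\sigma I_\calE$. The left side of \eqref{eq:positive} equals $\ip{\beta_1(T)p(T),p(T)}\ge0$. So the tuple is canonical.

(iii) The subspace $\calH_\infty$ of $U\oplus M_z$ is the space on which $U$ acts, and the kernel of the adjoint is $\calE$. A unitary equivalence therefore restricts to an equivalence of $U$ with $U'$, and to a unitary $V$ between the coefficient spaces. It sends each polynomial $p$ to $Vp$, so $\mu_j'=V\mu_jV^*$ by Proposition \ref{prop:general}(i). Conversely, if $\mu_j'=V\mu_jV^*$ for all $j$, then $p\mapsto Vp$ extends to a unitary intertwining the two shifts.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:beurling}]
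For $T=M_z$ on $\scrD_\vmu$ we have $L_T=L$. So the analytic model of Section \ref{sec:wold} is the inclusion of $\scrD_\vmu$ in $H^2(\C^d)$, and Proposition \ref{prop:index} gives $\dim(\calM\ominus z\calM)=r$.

The operator $M_z|_\calM$ is an analytic norm-increasing Dirichlet type operator of order $m$. Identify $\calM\ominus z\calM$ with $\C^r$ by means of the columns of $\Phi$. The proof of Theorem \ref{thm:model}(ii) gives a canonical tuple $\vnu$ such that $p\mapsto\Phi p$ extends to a unitary from $\scrD_\vnu$ onto $\calM$. Point evaluations are continuous on both spaces, so the extension is $f\mapsto\Phi f$. Uniqueness follows from Proposition \ref{prop:general}(i).
\end{proof}

\begin{example}
The entries of a canonical tuple need not be positive. Since $D_{\sigma,j}(z^n)=\binom nj$, for $\vmu=(\sigma,\sigma,-\sigma,2\sigma)$ the left side of \eqref{eq:positive} is $\sum_n(n-1)^2|\hat p(n)|^2$. This tuple is therefore canonical. By Theorem \ref{thm:model}(iii), its shift is not equivalent to any of the canonical models of \cite{KR,GGR}.
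\end{example}

\begin{remark}
Let $T=M_z$ on $\scrD_\vmu$, with $\vmu$ canonical over $\C^d$, and let $B$ be a Blaschke product of degree $k\ge1$. There are rational functions $e_1,\dots,e_k$, with poles off $\overline\D$, such that
\[
B(z)\overline{B(w)}-1=(z\bar w-1)\sum_{i=1}^ke_i(z)\overline{e_i(w)} .
\]
Taking $n$-th powers shows that $\beta_n(B(T))$ is a finite sum of operators of the form $X^*\beta_n(T)X$. Hence $B(T)$ is norm-increasing and $(m+1)$-concave. It is also analytic, with cokernel of dimension $kd$. By Theorem \ref{thm:wold}, every $B(T)$-invariant subspace $\calM$ is generated by $\calM\ominus B\calM$, which has dimension at most $kd$. In particular this holds in $\scrD_\alpha$, with its usual norm, for every $\alpha>0$. See \cite{GPS} for earlier work on this problem.
\end{remark}

\section{Sharpness of the hypotheses}\label{sec:examples}

The first example uses the recurrence and the limit functional of \cite[Proposition 3.1]{Suciu}. We let the recurrence act only at a sparse sequence of times $n_j$, and this is what makes $T^*T-I$ small.

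\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(i)}]
For $j\ge j_0$, put
\[
n_j=\lfloor\exp(j^{1/4})\rfloor,\qquad\ell_j=n_{j+1}-n_j,\qquad p_j=j^{-3/16}\exp(j^{1/4}).
\]
Here $j_0$ is so large that $\ell_j\ge2$ and $p_j<p_{j+1}\le2p_j$. We have $\ell_j\asymp j^{-3/4}n_j$ and $p_{j+1}-p_j\asymp j^{-3/4}p_j$. Consequently,
\begin{equation}\label{eq:series}
\frac{\ell_j^2}{p_j^2}\asymp j^{-9/8}\qquad\text{and}\qquad\frac{(p_{j+1}-p_j)^2}{n_j\ell_j}\asymp j^{-9/8}.
\end{equation}
For a complex sequence $t=(t_j)_{j\ge j_0}$, define
\[
u_j=\frac{p_j(t_j-t_{j+1})}{p_{j+1}-p_j},\qquad
d_j=t_{j+1}-u_j=\frac{p_{j+1}t_{j+1}-p_jt_j}{p_{j+1}-p_j}.
\]
Note that $|t_j-t_{j+1}|\le|u_j|$. For $k\in\Z$, let $i(k)$ be the least $j\ge j_0$ with $n_j\ge k$, and set
\[
\omega_k(t)=(n_{i(k)}-k)|t_{i(k)}|^2+\sum_{j\ge i(k)}\ell_j|d_j|^2 .
\]
For $\nu\in\Z$, let $\calH_\nu$ be the space of sequences which are constant on $j\le i(\nu)$ and satisfy
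\[
\norm t_\nu^2:=\sum_j\ell_j^2|u_j|^2+\sum_{k>\nu}\omega_k(t)<\infty .
\]
With $i=i(\nu)$, summation over $k$ gives
\begin{equation}\label{eq:expanded}
\norm t_\nu^2=\binom{n_i-\nu}2|t_i|^2+\sum_{j\ge i}e_j,\qquad
e_j=\ell_j^2|u_j|^2+\binom{\ell_j}2|t_{j+1}|^2+(n_j-\nu)\ell_j|d_j|^2 .
\end{equation}
Both $|d_j|$ and $|t_j|$ are at most $|u_j|+|t_{j+1}|$, so $\ell_j^2(|d_j|^2+|t_j|^2)\lesssim e_j$. In particular the coordinates are continuous, and $\calH_\nu$ is a Hilbert space by Fatou's lemma. It also follows that, with absolute constants,
\begin{equation}\label{eq:small}
\ell_j|d_j|^2\lesssim\frac{e_j}{\ell_j+n_j-\nu}\quad(j\ge i),\qquad
(n_i-\nu)|t_i|^2\lesssim\frac{\norm t_\nu^2}{\ell_i+n_i-\nu}.
\end{equation}
Hence $\omega_\nu(t)\lesssim\norm t_\nu^2$. Since $\norm t_{\nu-1}^2=\norm t_\nu^2+\omega_\nu(t)$, the inclusions $\calH_\nu\to\calH_{\nu-1}$ define a bounded norm-increasing operator $T$ on $\calH=\bigoplus_{\nu\in\Z}\calH_\nu$. The operator $T^*T-I$ is the direct sum of the forms $\omega_\nu$.

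\emph{The operator $T$ is an analytic $3$-isometry.} Let $t\in\calH_\nu$ and $i=i(\nu)$. For $j<i$ we have $u_j=0$ and $d_j=t_i$. Therefore
\[
\omega_k(t)=\omega_\nu(t)+(\nu-k)|t_i|^2,\qquad k\le\nu .
\]
So $\norm{T^nt}^2$ is a polynomial in $n$ of degree at most two. As $T^n$ maps distinct summands into distinct summands, $\beta_3(T)=0$. Each component of a vector in $\bigcap_nT^n\calH$ is a constant sequence, and such a sequence vanishes by \eqref{eq:expanded}.

\emph{The eigenvalues of $T^*T-I$.} Let $R$ be large. The number of pairs $(j,\nu)$ with $n_j\ge\nu$ and $\ell_j+n_j-\nu\le R$ is at most
\[
R\cdot\#\{j:\ell_j\le R\}=O(R\log^4R).
\]
For each such pair, impose the conditions $d_j=t_j=0$ on the component in $\calH_\nu$. This defines a subspace of codimension $O(R\log^4R)$. On it, \eqref{eq:small} gives $\ip{(T^*T-I)x,x}\lesssim\norm x^2/R$. By the min-max principle, $\lambda_n=O(n^{-1}\log^4n)$.

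\emph{The kernel of $T^*$ does not generate.} If $\nu$ is none of the $n_j$, then $\calH_{\nu+1}=\calH_\nu$ as sets. If $\nu=n_i$, then $\calH_{\nu+1}=\{t\in\calH_\nu:u_i=0\}$. By \eqref{eq:expanded}, the orthogonal complement of this subspace in $\calH_\nu$ is spanned by the indicator sequence $\chi_i$ of $\{j\le i\}$. It follows that $[\ker T^*]\cap\calH_0$ is the closed span of the $\chi_i$ in $\calH_0$.

On $\calH_0$ consider the functional
\[
F(t)=\lim_{j\to\infty}p_jt_j=p_{j_0}t_{j_0}+\sum_j(p_{j+1}-p_j)\,d_j .
\]
Since $\sum_jn_j\ell_j|d_j|^2\le\norm t_0^2$, the second estimate in \eqref{eq:series} shows that $F$ is well defined and continuous. It vanishes on every $\chi_i$. The sequence $t_j=1/p_j$ has $d_j=0$ and $u_j=t_{j+1}$, so it belongs to $\calH_0$ by the first estimate in \eqref{eq:series}. For this sequence $F(t)=1$. Hence $[\ker T^*]\ne\calH$.
\end{proof}

Anand, Chavan and Trivedi \cite[Example 3.1]{ACT} found cyclic analytic $3$-isometries with $[\ker T^*]\ne\calH$. In the next example, which like theirs is not norm-increasing, even finite cyclicity fails.

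\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(ii)}]
Let $\calK$ be the Hilbert space of sequences $x:\Z\to\ell^2(\Z_{\ge1})$ with
\[
\norm x^2=\sum_{n\in\Z}(1+n^2)\norm{x(n)}^2<\infty .
\]
The shift $(Wx)(n)=x(n-1)$ is an invertible $3$-isometry on $\calK$, and $\sum_n\norm{x(n)}\lesssim\norm x$. Choose a map $\tau:\Z_{\ge1}\to\Z_{\ge1}$ which takes every value infinitely often. Define continuous functionals
\[
c_n(x)=\sum_{k\ge1}x(n-2^k)_{\tau(k)},\qquad n\in\Z .
\]
They satisfy $c_n(Wx)=c_{n-1}(x)$. The subspace $\calH=\{x\in\calK:c_n(x)=0\text{ for all }n<0\}$ is therefore invariant, and $T=W|_\calH$ is a $3$-isometry. Since $W$ is invertible,
\[
T^N\calH=\{x\in\calK:c_n(x)=0\text{ for all }n<N\}.
\]
Every sequence supported in $\Z_{\ge-2}$ belongs to $\calH$. Thus $c_0$ does not vanish on $\calH$, and $\dim\ker T^*=1$.

Fix $l\in\Z$ and $j\in\Z_{\ge1}$. The integers $2^k-2^{k'}$ with $k'\ne k$ are distinct and have modulus at least $2^{k-1}$. Hence, if $\tau(k)=j$,
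\[
|c_{l+2^k}(x)-x(l)_j|\le\sum_{|n-l|\ge2^{k-1}}\norm{x(n)} .
\]
The right side tends to $0$ as $k\to\infty$. So the $c_n$ have no common non-zero null vector, and $T$ is analytic.

Finally, $Yx=\sum_nx(n)$ defines a bounded map from $\calH$ onto $\ell^2(\Z_{\ge1})$ with $YT=Y$. If $X$ is finite, then $Y[X]$ is finite-dimensional. Therefore $[X]\ne\calH$.
\end{proof}

\section{Concluding Remarks}

For norm-increasing concave operators of a given order $n\ge3$, the eigenvalue bound $\lambda_k=O(k^{-1})$ guarantees a Wold-type decomposition, while the bound $\lambda_k=O(k^{-1}\log^4k)$ does not. We have not determined the exact logarithmic threshold, which may depend on the order. The operator $T$ of Theorem \ref{thm:sharp}(i) and its restriction to $[\ker T^*]$ have the same canonical tuple, but they are not unitarily equivalent. So the tuple ceases to be a complete invariant once \eqref{eq:M} is dropped.

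Corollary \ref{cor:beurling} cannot be extended to all allowable tuples of order $m\ge2$. By \cite[Theorem 1.2]{KR}, the cyclic operators of \cite{ACT} are shifts on spaces $\scrD_\vmu$, and these spaces are not generated by their wandering subspaces.

Among tuples with $\mu_0=\sigma I_\calE$, Theorem \ref{thm:model} shows that condition \eqref{eq:positive} alone characterizes the allowable ones whose shift is norm-increasing. A description of the allowable tuples whose shift is not norm-increasing remains open.

\end{document}
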